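\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\Td}{\mathbf{T}_d}

\title[Graphs twisted by cat maps]{A Short Proof of Quantum Ergodicity for Graphs Twisted by Cat Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Kim and Ma on the Laplacian of a fixed regular graph twisted by quantum cat maps: the Kesten--McKay law for its eigenvalues and quantum ergodicity for its eigensections. The tools are Bessel's inequality and the Wronskian of a three-term recurrence. The proof also allows their blockwise invertibility assumption to be weakened to injectivity of the holonomy.
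\end{abstract}
\maketitle

\section{Introduction}

Kim--Ma~\cite{KM} attach a quantum cat map to each edge of a finite regular graph and describe the eigenvalues and eigensections of the resulting Laplacian in the semiclassical limit. We reprove their results by an elementary argument, under a weaker hypothesis.

\subsection{Main results}

The model and most of the notation are taken from \cite{KM}.

\subsubsection{Quantum cat maps}

Throughout, $N$ is a positive even integer, $\bT^{2n}=\R^{2n}/\Z^{2n}$, and $\cH_N=\ell^2((\Z/N\Z)^n)$. Each $a\in C^\infty(\bT^{2n})$ has a quantization $\op_N(a)\in\mathrm{End}(\cH_N)$, recalled in \S\,\ref{s:translations}. A \emph{quantum cat map} for $E\in\Sp_{2n}(\Z)$ is a unitary operator $M_{E,N}$ on $\cH_N$ such that
\begin{equation}\label{egorov}
M_{E,N}^{-1}\op_N(a)M_{E,N}=\op_N(a\circ E)\quad\text{for all }a\in C^\infty(\bT^{2n}).
\end{equation}
Such an operator exists and is unique up to a phase, see \cite[\S\,2.2]{DJ}.

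\subsubsection{The twisted Laplacian}

Fix a finite connected graph $X$, regular of degree $d\geqslant2$. Multiple edges and loops are permitted, and a loop counts as two opposite oriented edges. Each oriented edge $(v,v')$ carries a matrix $\chi_{v,v'}\in\Sp_{2n}(\Z)$ and a quantum cat map $M_{v,v'}$ for that matrix, and reversing the edge inverts both. The operator
\begin{equation}
(\Delta^Nu)(v)=\sum_{v'\sim v}M_{v,v'}u(v'),\qquad u\in L^2(X,\cH_N),
\end{equation}
is selfadjoint, with spectrum in $[-d,d]$. Let $(u_{N,i})_{1\leqslant i\leqslant|X|N^n}$ be any orthonormal basis of eigensections, with eigenvalues $\lambda_{N,i}$.

\subsubsection{Two assumptions}

Multiplying the matrices $\chi_{v,v'}$ along loops gives the holonomy representation $\chi\colon\Gamma\to\Sp_{2n}(\Z)$ of $\Gamma=\pi_1(X)$. We consider the following conditions.
\begin{itemize}
\item[] \textbf{[INJ]} The representation $\chi$ is injective.
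\item[] \textbf{[ERG]} The action of $\chi(\Gamma)$ on $\bT^{2n}$ is ergodic for Lebesgue measure.
\end{itemize}
In place of \textbf{[INJ]}, Kim--Ma assume \textbf{[BIV]}, which says that the upper right $n\times n$ block of $\chi(\gamma)$ is invertible for all $\gamma\neq1$. This implies \textbf{[INJ]}, because that block of the identity matrix is zero. The converse is false, see \S\,\ref{s:sanov}.

\subsubsection{Eigenvalue density}

Put $q=d-1$, and let $\mu_{\mathrm{KM}}$ be the Kesten--McKay measure, which has density $d\sqrt{4q-\lambda^2}\big/\big(2\pi(d^2-\lambda^2)\big)$ on $[-2\sqrt q,2\sqrt q]$.

\begin{theo}\label{t:km}
Under \textbf{\textup{[INJ]}}, every interval $I\subseteq\R$ satisfies
\begin{equation}
\lim_{N\to\infty}\frac{|\{i\mid\lambda_{N,i}\in I\}|}{|X|N^n}=\mu_{\mathrm{KM}}(I).
\end{equation}
\end{theo}

\subsubsection{Eigensection equidistribution}

For $f\in C^\infty(X\times\bT^{2n})$, let $\op_N(f)$ act on the fiber over $v$ as $\op_N(f(v,\cdot))$.

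\begin{theo}\label{t:qe}
Under \textbf{\textup{[INJ]}} and \textbf{\textup{[ERG]}}, every $f\in C^\infty(X\times\bT^{2n})$ satisfies
\begin{equation}
\lim_{N\to\infty}\frac1{|X|N^n}\sum_i\Big|\langle\op_N(f)u_{N,i},u_{N,i}\rangle-\frac1{|X|}\sum_{v\in X}\int_{\bT^{2n}}f(v,z)\,dz\Big|^2=0.
\end{equation}
\end{theo}

These statements contain \cite[Theorems 1.1 and 1.2]{KM}. We deduce the second from Theorem~\ref{t:kernel}, which treats observables joining vertices at any fixed distance $k$, as in \cite[Theorem 9.1]{KM}. The case $d=2$, $k\geqslant1$ is left out of Theorem~\ref{t:kernel} because the conclusion is false there, see \S\,\ref{s:two}.

\subsection{Techniques and related results}

We outline the argument and indicate where its ingredients come from.

\subsubsection{The method}

We lift an eigensection $u$ to the covering tree and study the numbers $w(x,y,\omega)=\langle W_\omega u(y),u(x)\rangle$, where $W_\omega$ is the quantization of a single Fourier mode. A trace estimate shows that the observables behind these numbers are asymptotically orthogonal. A Wronskian identity then shows that, for most $u$, the value of $w(x,y,\omega)$ is nearly determined by $\dist(x,y)$ and $\omega$. It is therefore nearly constant along the $\Gamma$-orbit of $\omega$. That orbit is infinite when $\omega\neq0$, so orthogonality forces the value to be nearly zero.

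The proof in \cite{KM}, which builds on Ma~\cite{Ma}, develops a calculus of kernel operators, determines the null space of the commutator with the Laplacian, and applies the mean ergodic theorem to the group generated by this commutator. It also needs a truncation of that group, bounds on the matrix entries of cat maps, and trace asymptotics for products of observables. We need none of these steps.

\subsubsection{Discrete quantum ergodicity}

Quantum ergodicity on large regular graphs is due to Anantharaman--Le Masson~\cite{AL}. Other approaches were found by Brooks--Le Masson--Lindenstrauss~\cite{BLL}, Anantharaman~\cite{An}, and Bordenave--Letrouit--Sabri~\cite{BLS}.

The argument closest to ours is the shortest of the proofs in \cite{An}, also presented in \cite[\S\,2.4]{AS}. The idea of extending paths at both ends and averaging over the length of the extension is Anantharaman's, and Lemma~\ref{l:slide} is her invariance identity for one path and one Fourier mode, written as a Wronskian. She goes on to invert a divergence operator on kernels, using a transfer operator and a spectral gap. Working one mode at a time lets us replace this by the connectedness of the tree and the infinitude of an orbit.

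\subsubsection{Quantum cat maps}

The quantization of cat maps goes back to Hannay--Berry~\cite{HB}, and quantum ergodicity for a single map to Bouzouina--De Bi\`evre~\cite{BD}. Proposition~\ref{p:trace} is a weak form of a known principle, by which the squared modulus of the trace of a cat map is controlled by its number of fixed points modulo $N$, see Howe~\cite{Ho} and Kelmer~\cite{Kel}. We include a direct proof. A similar use of translations appears in \cite[\S\,3.5]{KM}, where it bounds each matrix entry and so requires \textbf{[BIV]}. Injectivity is also the hypothesis used in \cite{Ma} for Berezin--Toeplitz quantization.

\subsection{Organization of the paper}

We pass to the covering tree in \S\,\ref{s:bundles} and prove the trace estimate in \S\,\ref{s:cat}. Theorem~\ref{t:km} is proved in \S\,\ref{s:km} and Theorem~\ref{t:qe} in \S\,\ref{s:qe}. Two examples are given in \S\,\ref{s:examples}.

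\section{Graph Vector Bundles}\label{s:bundles}

This section rewrites the model on the covering tree, in the standard way also used in \cite[\S\,4.1]{KM}. We lift sections in \S\,\ref{s:lift} and evaluate them at vertices in \S\,\ref{s:eval}.

\subsection{Lifting to the tree}\label{s:lift}

Let $\Td\to X$, $x\mapsto\bar x$, be the universal covering, so that $\Gamma$ acts freely on the $d$-regular tree $\Td$. Fix a root $o$ and a set $D$ containing one lift of each vertex of $X$. Pull the edge data back to $\Td$, and define $E_x$ and $M_x$ by
\begin{equation}\label{transport}
E_o=I,\quad M_o=I,\qquad E_x=\chi_{x,x'}E_{x'},\quad M_x=M_{x,x'}M_{x'}\quad\text{for }x\sim x'.
\end{equation}
Then $M_x$ is a quantum cat map for $E_x$. By \eqref{transport}, the products $E_{\gamma x}^{-1}E_x$ and $M_{\gamma x}^{-1}M_x$ do not depend on $x$, so they define representations of $\Gamma$. The first is $\chi$. We call the second $\rho_N$, and note that $\rho_N(\gamma)$ is a quantum cat map for $\chi(\gamma)$.

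Sending $u$ to $x\mapsto M_x^{-1}u(\bar x)$ identifies $L^2(X,\cH_N)$ unitarily with
\begin{equation}\label{space}
V_N=\{u\colon\Td\to\cH_N\mid u(\gamma x)=\rho_N(\gamma)u(x)\},\qquad\|u\|^2=\sum_{x\in D}\|u(x)\|^2.
\end{equation}
We work in $V_N$ from now on. By \eqref{transport}, the Laplacian becomes
\begin{equation}
(\Delta^Nu)(x)=\sum_{x'\sim x}u(x').
\end{equation}

\subsection{Evaluation maps}\label{s:eval}

Define $R_x\colon V_N\to\cH_N$ by $R_xu=u(x)$. The maps $R_x$ with $x\in D$ are the coordinate projections of $V_N\cong\cH_N^D$, and $R_{\gamma x}=\rho_N(\gamma)R_x$. Hence
\begin{equation}\label{RR}
R_yR_x^*=\begin{cases}\rho_N(\gamma)&\text{if }y=\gamma x,\\ 0&\text{if }y\notin\Gamma x.\end{cases}
\end{equation}

\section{Quantum Cat Maps}\label{s:cat}

We recall the quantization of the torus in \S\,\ref{s:translations}, following \cite[\S\,2.2]{DJ}. In \S\,\ref{s:trace}, we prove the only estimate on cat maps that we shall use.

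\subsection{Quantum translations}\label{s:translations}

Let $(e_j)$ be the standard basis of $\cH_N$. For $\omega=(\omega_1,\omega_2)\in\Z^{n}\times\Z^n$ and $a(z)=\sum_\omega\widehat a(\omega)e^{2\pi\sqrt{-1}\langle\omega,z\rangle}$, one sets
\begin{equation}\label{W}
W_\omega e_j=e^{\frac{\pi\sqrt{-1}}{N}\langle\omega_1,2j-\omega_2\rangle}e_{j-\omega_2},\qquad\op_N(a)=\sum_{\omega\in\Z^{2n}}\widehat a(\omega)W_\omega.
\end{equation}
Write $\tau=N^{-n}\Tr$ for the normalized trace on $\cH_N$, and write $A\doteq B$ when $A$ and $B$ differ by a scalar of modulus one. It follows directly from \eqref{W} that $W_0=I$ and
\begin{equation}\label{weyl}
W_\omega^*=W_\omega^{-1}=W_{-\omega},\qquad W_\omega W_{\omega'}\doteq W_{\omega+\omega'},\qquad\tau(W_\omega)=0\ \text{ if }\omega\notin N\Z^{2n}.
\end{equation}
Let $\Gamma$ act on $\Z^{2n}$ by $\gamma\omega=\chi(\gamma^{-1})^T\omega$. For a single Fourier mode, \eqref{egorov} reads
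\begin{equation}\label{covariance}
\rho_N(\gamma)W_\omega\rho_N(\gamma)^{-1}=W_{\gamma\omega}.
\end{equation}

\subsection{Trace estimate}\label{s:trace}

\begin{prop}\label{p:trace}
Under \textbf{\textup{[INJ]}}, for each $(\gamma,\omega)\in\Gamma\times\Z^{2n}$ other than $(1,0)$,
\begin{equation}
\lim_{N\to\infty}\tau\big(\rho_N(\gamma)W_\omega\big)=0.
\end{equation}
\end{prop}

\begin{proof}
For $\gamma=1$ this follows from \eqref{weyl}. For $\gamma\neq1$, injectivity provides $\eta\in\Z^{2n}$ with $\xi\coloneqq\gamma^{-1}\eta-\eta\neq0$. Put $A=\rho_N(\gamma)W_\omega$. By \eqref{weyl} and \eqref{covariance}, for all $m\in\Z$,
\[
W_{m\eta}AW_{m\eta}^{-1}\doteq AW_{m\xi},\qquad\text{and so}\qquad|\tau(AW_{m\xi})|=|\tau(A)|.
\]
By \eqref{weyl}, the operators $W_{-m\xi}$ with $0\leqslant m<N/\|\xi\|_\infty$ are orthonormal for the inner product $(B,C)\mapsto\tau(BC^*)$. Since $\tau(AA^*)=1$, Bessel's inequality gives $|\tau(A)|^2\leqslant\|\xi\|_\infty/N$.
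\end{proof}

\section{Kesten--McKay Law}\label{s:km}

The eigenvalue density follows from the trace estimate by the usual method of moments.

\begin{proof}[Proof of Theorem~\ref{t:km}]
Let $p_m(x,y)$ be the number of walks of length $m$ from $x$ to $y$ in $\Td$, so that $R_x(\Delta^N)^m=\sum_yp_m(x,y)R_y$. By \eqref{RR} and Proposition~\ref{p:trace}, $\tau(R_yR_x^*)$ tends to $1$ if $y=x$ and to $0$ otherwise. Therefore
\[
\frac1{|X|N^n}\sum_i\lambda_{N,i}^m=\frac1{|X|}\sum_{x\in D}\sum_yp_m(x,y)\,\tau(R_yR_x^*)\longrightarrow p_m(o,o).
\]
By \cite{Kes,McK}, $p_m(o,o)$ is the $m$-th moment of $\mu_{\mathrm{KM}}$. All the measures involved are supported in $[-d,d]$, so the normalized eigenvalue counting measures converge weakly to $\mu_{\mathrm{KM}}$. The limit has no atoms, and convergence on intervals follows.
\end{proof}

\section{Quantum Ergodicity}\label{s:qe}

We assume \textbf{[INJ]} throughout this section. We bound the variance of combinations of elementary observables in \S\,\ref{s:variance}, compare these observables with one another in \S\,\ref{s:wronskian}, and conclude in \S\,\ref{s:equi}.

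\subsection{Quantum variance}\label{s:variance}

On bounded families $\alpha=(\alpha_{N,i})$ of complex numbers, consider the seminorm
\begin{equation}
\|\alpha\|_*=\limsup_{N\to\infty}\Big(\frac1{|X|N^n}\sum_i|\alpha_{N,i}|^2\Big)^{1/2}\leqslant\sup_{N,i}|\alpha_{N,i}|.
\end{equation}
We write $\alpha\simeq\beta$ if $\|\alpha-\beta\|_*=0$. To a triple $t=(x,y,\omega)\in\Td\times\Td\times\Z^{2n}$ we attach the operator $Q_t=R_x^*W_\omega R_y$ on $V_N$, and the family $w(t)$ given by
\begin{equation}
w(t)_{N,i}=\langle Q_tu_{N,i},u_{N,i}\rangle=\langle W_\omega u_{N,i}(y),u_{N,i}(x)\rangle.
\end{equation}
These numbers have modulus at most $1$. The group $\Gamma$ acts diagonally on triples, and \eqref{covariance} gives $Q_{\gamma t}=Q_t$. In particular, $w(\gamma t)=w(t)$.

\begin{lemma}\label{l:bessel}
Let $t$ range over finitely many triples in distinct $\Gamma$-orbits. Then, for any complex numbers $c_t$,
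\begin{equation}
\Big\|\sum_tc_tw(t)\Big\|_*^2\leqslant\sum_t|c_t|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $t=(x,y,\omega)$ and $t'=(x',y',\omega')$, cyclicity of the trace gives
\[
N^{-n}\Tr(Q_{t'}^*Q_t)=\tau\big((R_yR_{y'}^*)W_{-\omega'}(R_{x'}R_x^*)W_\omega\big).
\]
This equals $1$ when $t'=t$. We claim that it tends to $0$ when $t'\notin\Gamma t$. By \eqref{RR} it vanishes unless $x'\in\Gamma x$, so after translating $t'$ we may assume $x'=x$. It also vanishes unless $y=\gamma y'$ for some $\gamma\in\Gamma$. In the remaining case its modulus is $|\tau(\rho_N(\gamma)W_{\omega-\omega'})|$, and $(\gamma,\omega-\omega')\neq(1,0)$ because $t'\neq t$. Proposition~\ref{p:trace} proves the claim.

With $Q=\sum_tc_tQ_t$, we obtain
\[
N^{-n}\sum_i|\langle Qu_{N,i},u_{N,i}\rangle|^2\leqslant N^{-n}\Tr(Q^*Q)\longrightarrow\sum_t|c_t|^2.\qedhere
\]
\end{proof}

\subsection{A Wronskian identity}\label{s:wronskian}

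We show that sliding a pair of vertices one step along a geodesic has a negligible effect on $w$.

\begin{lemma}\label{l:slide}
Let $k\geqslant0$, let $(x_0,\dots,x_{k+1})$ be a geodesic in $\Td$, and let $\omega\in\Z^{2n}$. Then
\begin{equation}
w(x_0,x_k,\omega)\simeq w(x_1,x_{k+1},\omega).
\end{equation}
\end{lemma}

\begin{proof}
For $j\geqslant0$, let $S_j$ be the set of the $q^j$ vertices reached by extending the geodesic $j$ steps beyond $x_0$. Define $S_j'$ in the same way at the end $x_{k+1}$. Take $u=u_{N,i}$ and $\lambda=\lambda_{N,i}$, and put $s_j=\sum_{x\in S_j}u(x)$ and $s_j'=\sum_{y\in S'_j}u(y)$. Thus $s_0=u(x_0)$ and $s_0'=u(x_{k+1})$. Summing the eigenvalue equation over $S_j$ and over $S_j'$ gives
\begin{align*}
s_1&=\lambda s_0-u(x_1),& s_{j+1}&=\lambda s_j-qs_{j-1}\quad(j\geqslant1),\\
s_1'&=\lambda s_0'-u(x_k),& s'_{j+1}&=\lambda s'_j-qs'_{j-1}\quad(j\geqslant1).
\end{align*}
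Substitute these into the Wronskian
\[
J_j=\langle W_\omega s_j',s_{j+1}\rangle-\langle W_\omega s'_{j+1},s_j\rangle.
\]
Since $\lambda$ is real, the terms containing it cancel, leaving
\[
J_0=w(x_0,x_k,\omega)-w(x_1,x_{k+1},\omega),\qquad J_j=qJ_{j-1}\quad(j\geqslant1),
\]
where we omit the indices $N,i$. So $J_0=q^{-j}J_j$ for all $j$, and averaging over $0\leqslant j<L$ yields
\begin{equation}\label{average}
J_0=\sum_{j=0}^{L-1}\ \sum_{(x,y)\in S_{j+1}\times S'_j}\frac{w(x,y,\omega)}{Lq^j}-\sum_{j=0}^{L-1}\ \sum_{(x,y)\in S_j\times S'_{j+1}}\frac{w(x,y,\omega)}{Lq^j}.
\end{equation}

For $(x,y)\in S_{j+1}\times S_j'$, the geodesic from $x$ to $y$ has length $k+2j+2$ and reaches $x_0$ after $j+1$ steps. An element of $\Gamma$ taking one pair of the first double sum to another thus preserves $j$ and fixes $x_0$, so it is the identity. Hence the triples in the first double sum lie in distinct orbits, and likewise for the second. In each double sum, the squares of the coefficients add up to
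\[
\sum_{j=0}^{L-1}\frac{q^{2j+1}}{L^2q^{2j}}=\frac qL.
\]
Lemma~\ref{l:bessel} gives $\|J_0\|_*\leqslant2\sqrt{q/L}$, and $L$ is arbitrary.
\end{proof}

\begin{lemma}\label{l:radial}
Suppose that $k=0$ or $d\geqslant3$. Then $w(x,y,\omega)\simeq w(x',y',\omega)$ whenever $\dist(x,y)=\dist(x',y')=k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:slide}, it suffices to connect any two oriented geodesics of length $k$ by slides. For $k=0$ this is the connectedness of $\Td$. For $k\geqslant1$, two geodesics with the same last edge can be slid onto a common continuation. So the class of a geodesic modulo slides depends only on its last edge $(a,x)$, and we denote it by $[a,x]$. If $a,b,c$ are distinct neighbors of $x$, single slides give
\[
[a,x]=[x,c]=[b,x]=[x,a].
\]
Since $d\geqslant3$, all oriented edges into or out of $x$ have the same class. As $\Td$ is connected, there is only one class.
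\end{proof}

\subsection{Eigensection equidistribution}\label{s:equi}

A \emph{kernel function of range $k$} is a function $\sQ(x,y,z)$, defined for $\dist(x,y)=k$ and smooth in $z\in\bT^{2n}$, such that $\sQ(\gamma x,\gamma y,\chi(\gamma)z)=\sQ(x,y,z)$. By \eqref{egorov}, it defines an operator on $V_N$,
\begin{equation}
(\op_N(\sQ)u)(x)=\sum_{y:\,\dist(x,y)=k}\op_N\big(\sQ(x,y,\cdot)\big)u(y).
\end{equation}
Let $P_k=\{(x,y)\mid x\in D,\ \dist(x,y)=k\}$, and define the average
\begin{equation}
\langle\sQ\rangle=\frac1{|P_k|}\sum_{(x,y)\in P_k}\int_{\bT^{2n}}\sQ(x,y,z)\,dz.
\end{equation}
Finally, let $h_0=1$, $h_1=\lambda$, $h_2=\lambda^2-d$, and $h_{k+1}=\lambda h_k-qh_{k-1}$ for $k\geqslant2$. Summing the equation $\Delta^Nu=\lambda u$ over spheres about $x$ shows inductively that
\begin{equation}\label{sphere}
\sum_{y:\,\dist(x,y)=k}u(y)=h_k(\lambda)u(x).
\end{equation}

\begin{theo}\label{t:kernel}
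Suppose that \textbf{\textup{[INJ]}} and \textbf{\textup{[ERG]}} hold, and that $k=0$ or $d\geqslant3$. Then every kernel function $\sQ$ of range $k$ satisfies
\begin{equation}\label{main}
\lim_{N\to\infty}\frac1{|X|N^n}\sum_i\big|\langle\op_N(\sQ)u_{N,i},u_{N,i}\rangle-\langle\sQ\rangle h_k(\lambda_{N,i})\big|^2=0.
\end{equation}
\end{theo}

\begin{proof}
Taking Fourier coefficients in $z$, we have
\begin{equation}\label{fourier}
\langle\op_N(\sQ)u_{N,i},u_{N,i}\rangle=\sum_{(x,y)\in P_k}\sum_{\omega\in\Z^{2n}}\widehat\sQ(x,y,\omega)\,w(x,y,\omega)_{N,i}.
\end{equation}
The coefficients are absolutely summable and $|w(t)_{N,i}|\leqslant1$, so the tails of this series are small uniformly in $N$ and $i$. It therefore suffices to prove, for each $(x,y)\in P_k$, that
\begin{equation}\label{modes}
w(x,y,0)\simeq\frac{h_k(\lambda_{N,i})}{|P_k|},\qquad w(x,y,\omega)\simeq0\quad\text{for }\omega\neq0.
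\end{equation}

By \eqref{sphere}, $\sum_{(x,y)\in P_k}w(x,y,0)_{N,i}=h_k(\lambda_{N,i})$. All terms of this sum are equivalent by Lemma~\ref{l:radial}, which proves the first relation.

Now let $\omega\neq0$. Its $\Gamma$-orbit is infinite, since otherwise the sum of the corresponding characters of $\bT^{2n}$ would be a nonconstant invariant function, contrary to \textbf{[ERG]}. Choose $\gamma_1,\dots,\gamma_L$ such that the vectors $\gamma_l\omega$ are distinct. By invariance and Lemma~\ref{l:radial},
\[
w(x,y,\gamma_l\omega)=w(\gamma_l^{-1}x,\gamma_l^{-1}y,\omega)\simeq w(x,y,\omega).
\]
The triples $(x,y,\gamma_l\omega)$ lie in distinct orbits, because only the identity fixes $x$. Lemma~\ref{l:bessel} gives
\[
\|w(x,y,\omega)\|_*=\Big\|\frac1L\sum_{l=1}^Lw(x,y,\gamma_l\omega)\Big\|_*\leqslant L^{-1/2}.
\]
Letting $L\to\infty$ proves the second relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:qe}]
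The formula $\sQ(x,x,z)=f(\bar x,E_xz)$ defines a kernel function of range $0$. By \eqref{egorov}, the identification in \S\,\ref{s:lift} takes $\op_N(f)$ to $\op_N(\sQ)$. Since $E_x$ preserves Lebesgue measure, $\langle\sQ\rangle$ is the average of $f$. Apply Theorem~\ref{t:kernel} with $k=0$.
\end{proof}

\section{Applications}\label{s:examples}

The example in \S\,\ref{s:sanov} is covered by our theorems but not by those of \cite{KM}. The one in \S\,\ref{s:two} explains the condition on $d$ in Theorem~\ref{t:kernel}.

\subsection{Unipotent generators}\label{s:sanov}

Let $n=1$, and let $X$ have one vertex and two loops, carrying the matrices
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
They freely generate a free group \cite[\S\,II.B]{Ha}, so \textbf{[INJ]} holds. Their product has trace $6$, so it is hyperbolic and \textbf{[ERG]} holds. The second matrix violates \textbf{[BIV]}.

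\subsection{Graphs of degree two}\label{s:two}

Let $n=1$, and let $X$ have one vertex and one loop, carrying $E=\big(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\big)$. This matrix is hyperbolic, and for $m\neq0$ the upper right entry of $E^m$ is a nonzero Fibonacci number up to sign. Thus \textbf{[ERG]} and \textbf{[BIV]} both hold.

The tree is $\Z$, and sections have the form $u(m)=M^mu(0)$ with $M=\rho_N(1)$. So $\Delta^N=M+M^{-1}$, and we may take the $u_{N,i}$ to be eigenvectors of $M$. The kernel function $\sQ(m,m\pm1,z)=\pm1$ has $\langle\sQ\rangle=0$ and $\op_N(\sQ)=M-M^{-1}$. By Proposition~\ref{p:trace}, the normalized sum in \eqref{main} is
\[
\tau\big((M-M^{-1})^*(M-M^{-1})\big)=2-2\operatorname{Re}\tau(M^2)\longrightarrow2.
\]
Hence the case $d=2$, $k\geqslant1$ must be excluded from \cite[Theorem 9.1]{KM} as well. This does not affect \cite[Theorems 1.1 and 1.2]{KM}.

\end{document}
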